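\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\sd}{\mathsf d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Positive solutions near segregated profiles]{A short construction of
positive solutions near segregated profiles in Lotka--Volterra competition
systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

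\begin{abstract}
We study Lotka--Volterra systems with any number of species, asymmetric
coefficients and a large competition parameter $\beta$, on an interval with
drift and on a ball. Li and Terracini recently showed that each segregated
profile is approximated by positive solutions at the exact rate
$\beta^{-1/3}$, and described these solutions near the interfaces. We give a
short proof of their theorems. We add to the system a feedback term that keeps
the densities between two explicit barriers, obtain a solution from Schauder's
theorem, and show by the maximum principle that the feedback vanishes on it.
No matched expansion is constructed, and the only operators to be inverted are
scalar and independent of $\beta$.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns steady states of the competition-diffusion system
\begin{equation*}
 \partial_tu_j-\Delta u_j=\mu u_j(1-u_j)-\beta u_j\sum_{l\ne j}\alpha_{jl}u_l,
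 \qquad j=1,\dots,k.
\end{equation*}
The unknowns are the densities of $k$ populations. The number $\alpha_{jl}>0$
describes the effect of species $l$ on species $j$, and it may differ from
$\alpha_{lj}$. When the competition rate $\beta$ tends to infinity, the
populations retreat to disjoint territories \cite{DD,CTV}. The \emph{converse
problem} starts from such a segregated state and asks for positive solutions
near it when $\beta$ is large.

With two species, a weighted difference of the densities satisfies an equation
that does not contain $\beta$. On this basis Dancer and Du \cite{DD} solved the
converse problem near nondegenerate states by degree theory; see \cite{CDH,GZ}
for later uses of their method. Conti, Terracini and Verzini \cite{CTV}
estimated the rate of convergence and studied the two-species model problem
that appears below. Conti and Felli \cite{CF} treated many species in domains
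made of balls joined by thin corridors. For radial Gross--Pitaevskii systems,
Casteras and Sourdis \cite{CS} proceeded by perturbing a matched approximate
solution.

Li and Terracini \cite{LT} adapted the last method to Lotka--Volterra systems
with $k\ge2$ species, on an interval and on a ball. They construct a three-term
expansion at each interface, glue it to the profile, and estimate the residual
in weighted norms. They then prove a uniform estimate for the inverse of the
linearized system, apply the contraction principle, and establish positivity by
a further argument. Our purpose is to obtain the same theorems without these
steps.

\subsection{The main results}
Fix $k\ge2$, $\mu>0$, $c\in\R$ and $\alpha_{jl}>0$ for $j\ne l$. The problem on
the interval is
\begin{equation}\label{sys}
 -u_j''-cu_j'=\mu u_j(1-u_j)-\beta u_j\sum_{l\ne j}\alpha_{jl}u_l
 \quad\text{in }(-\pi,\pi),\qquad u_j(\pm\pi)=0.
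\end{equation}
The radial problem on the ball of radius $R$ in $\R^n$, $n\ge2$, is
\begin{equation}\label{rad}
 -u_j''-\frac{n-1}{r}u_j'=\mu u_j(1-u_j)-\beta u_j\sum_{l\ne j}\alpha_{jl}u_l
 \quad\text{in }(0,R),\qquad u_j'(0)=u_j(R)=0.
\end{equation}

\begin{definition}\label{def1}
Let $-\pi=s_0<s_1<\dots<s_k=\pi$ and $I_j=(s_{j-1},s_j)$. We call
$\bv U=(U_1,\dots,U_k)$ a segregated profile if each $U_j$ is continuous,
vanishes outside $I_j$, is a positive solution of $-U''-cU'=\mu U(1-U)$ in
$I_j$, and the slopes $p_i=-U_i'(s_i^-)$, $q_i=U_{i+1}'(s_i^+)$ satisfy
\begin{equation}\label{flux}
 K_i:=\alpha_{i+1,i}\,p_i=\alpha_{i,i+1}\,q_i,\qquad 1\le i\le k-1.
\end{equation}
\end{definition}

By uniqueness for the initial value problem, $U_j$ has nonzero slope at both
ends of $I_j$. The \emph{model profile} $\bv a^{(i)}=(a_1,a_2)$ at the
interface $s_i$ is the positive solution on $\R$ of
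\begin{equation}\label{model}
 a_1''=\alpha_{i,i+1}a_1a_2,\quad a_2''=\alpha_{i+1,i}a_1a_2,\quad
 \alpha_{i,i+1}a_2-\alpha_{i+1,i}a_1=K_iz,\quad a_1(+\infty)=a_2(-\infty)=0.
\end{equation}
Thus $a_1\sim-p_iz$ at $-\infty$ and $a_2\sim q_iz$ at $+\infty$. Its existence
and uniqueness are known \cite[Lemma 4.2]{CTV}, \cite[Proposition 2.3]{LT}, and
are also obtained in Lemma~\ref{limit} below. The main theorem is the
following.

\begin{theorem}[{\cite[Theorem 1.2]{LT}}]\label{main}
Suppose $\mu>(c^2+k^2)/4$ and let $\bv U$ be a segregated profile. There exist
$\beta_0,C_1,C_2,C,\delta>0$ with the following property. For each
$\beta\ge\beta_0$, problem \eqref{sys} has a solution $\bv u$ whose components
are positive in $(-\pi,\pi)$ and which satisfies
\begin{equation}\label{rate}
 C_1\eps\le\|\bv u-\bv U\|_\infty\le C_2\eps,\qquad \eps=\beta^{-1/3}.
\end{equation}
For $1\le i\le k-1$ and $|h|\le\delta$,
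\begin{equation}\label{inner}
 \bigl|(u_i,u_{i+1})(s_i+h)-\eps\bv a^{(i)}(h/\eps)\bigr|\le C(\eps^2+h^2),
 \qquad u_j(s_i+h)\le Ce^{-\delta/\eps}\quad(j\ne i,i+1).
\end{equation}
Moreover, as $\beta\to\infty$,
\begin{equation}\label{conv}
 \eps^{-1}(u_i,u_{i+1})(s_i+\eps z)\to\bv a^{(i)}(z)
 \quad\text{in }C^2_{\rm loc}(\R).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{LT} the estimates \eqref{inner} are stated for
$|h|\le M'\eps\log\beta$, with $M'$ fixed. For large $\beta$ this range is
contained in ours.
\end{remark}

The proof starts from a weighted alternating sum of the $k$ equations, in which
the competition between neighbors cancels. This yields a scalar function
$D(\bv u)$, which vanishes on solutions and, for $\bv u$ near $\bv U$, is
almost the weighted sum of the errors $u_j-U_j$. We add to the $j$th equation a
large multiple of $u_jD(\bv u)$, with the sign that opposes the error in $u_j$.
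The new system has elementary barriers, and so it has a solution. For this
solution $D(\bv u)$ satisfies a homogeneous linear equation that obeys the
maximum principle. Hence $D(\bv u)=0$, and the original system is solved. The
identity $D(\bv u)=0$ also determines the weighted sum of the densities up to
$O(\eps^2)$, and \eqref{inner} then follows from one comparison.

The cancellation goes back to \cite{DD}. The weights, the signed function $Y$
and the scalar operator $L$ used below, together with the equation for $Y'$,
are taken from the study of radial profiles in \cite[Appendix B]{LT}. For two
species, nondegeneracy in one dimension was noted in \cite{DZ}; see the
introduction of \cite{CDH}. Barriers combined with Schauder's theorem are a
classical tool for systems \cite{Pao}. A feedback that vanishes on the state it
stabilizes is the idea of noninvasive control, due to Pyragas \cite{Py}; see
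\cite{AT,SD} for feedback stabilization of reaction-diffusion equations. Our
contribution is the choice of the feedback and of the barriers.

The argument also applies when a species has several territories.

\begin{definition}\label{def2}
A labelling is a map $\sigma$ from $\{1,\dots,m\}$ onto $\{1,\dots,k\}$ that
takes different values at consecutive integers. Let
$-\pi=s_0<\dots<s_m=\pi$, and let $V_l$ be a positive solution of
$-V''-cV'=\mu V(1-V)$ in $I_l=(s_{l-1},s_l)$ with zero boundary values. Assume
that $p_l=-V_l'(s_l)$ and $q_l=V_{l+1}'(s_l)$ satisfy
\begin{equation}\label{flux2}
 \alpha_{\sigma(l+1),\sigma(l)}\,p_l=\alpha_{\sigma(l),\sigma(l+1)}\,q_l,
 \qquad 1\le l\le m-1.
\end{equation}
Extending $V_l$ by zero, we call $U_j=\sum_{\sigma(l)=j}V_l$, $1\le j\le k$, a
segregated profile with labelling $\sigma$.
\end{definition}

By inclusion--exclusion, the number of labellings of $m$ intervals is
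\begin{equation*}
 \mathcal N_m=\sum_{i=0}^k(-1)^i\binom ki(k-i)(k-i-1)^{m-1}.
\end{equation*}

\begin{theorem}[{\cite[Theorem 1.4]{LT}}]\label{main2}
Suppose $m\ge k$ and $\mu>(c^2+m^2)/4$. Each labelling $\sigma$ of $m$
intervals has a segregated profile. For any such profile the conclusions of
Theorem~\ref{main} hold, with the species $\sigma(l),\sigma(l+1)$ in place of
$i,i+1$ at the interface $s_l$. For large $\beta$, problem \eqref{sys} has at
least $\sum\mathcal N_m$ positive solutions, the sum being over
$k\le m<2\sqrt{\mu-c^2/4}$.
\end{theorem}

\begin{definition}\label{def3}
A radial segregated profile is defined as in Definition~\ref{def2}, with
$s_0=0$, $s_m=R$ and $(n-1)/r$ in place of $c$. The condition $V_1(s_0)=0$ is
replaced by $V_1'(0)=0$ and $V_1(0)>0$.
\end{definition}

Let $j_{(n-2)/2,m}$ be the $m$th positive zero of the Bessel function
$J_{(n-2)/2}$.

\begin{theorem}[{\cite[Theorem 1.6]{LT}}]\label{main3}
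Suppose $m\ge k$ and $R\sqrt\mu>j_{(n-2)/2,m}$. Each labelling of $m$ shells
has a radial segregated profile. For any such profile and all large $\beta$,
problem \eqref{rad} has a solution that is positive on $[0,R)$ and satisfies
\eqref{rate}--\eqref{conv}, read as in Theorem~\ref{main2}. For large $\beta$
there are at least $\sum\mathcal N_m$ positive radial solutions, the sum being
over all $m\ge k$ with $j_{(n-2)/2,m}<R\sqrt\mu$.
\end{theorem}

No result of \cite{LT} is used in the proofs. That paper also proves uniqueness
of the profiles, optimality of the conditions on $\mu$, and an obstruction when
a coefficient $\alpha_{jl}$ vanishes. We do not treat these separate questions.

\subsection{Notation}
\begin{enumerate}
\item $\eps=\beta^{-1/3}$ and $f(s)=\mu s(1-s)$. We shall use that
$f(s')-f(s)\le\mu(s'-s)$ for $s'\ge s\ge0$.
\item $X$ is $[-\pi,\pi]$ or $[0,R]$, and
$A=-\partial_r^2-b\,\partial_r=-\omega^{-1}\partial_r(\omega\,\partial_r)$.
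Here $b=c$, $\omega=e^{cr}$ on the interval, and $b=(n-1)/r$, $\omega=r^{n-1}$
on the ball.
\item $8\delta$ is the least length of the intervals $I_l$ of the profile.
\item $C$ and $\kappa$ denote positive constants, independent of $\eps$, that
may change from line to line. The parameter $\eps$ is taken small after all
other constants have been chosen.
\end{enumerate}

Section~\ref{sec2} contains the whole proof of Theorem~\ref{main}.
Sections~\ref{sec3} and~\ref{sec4} give the changes needed for repeated labels
and for the ball. The appendix proves that the profiles exist; it is needed
only for Theorems~\ref{main2} and~\ref{main3}.

\section{The interval problem without repeated labels}\label{sec2}

\subsection{Nondegeneracy of the profile}
Define weights of alternating sign by
\begin{equation}\label{weights}
 d_1=1,\qquad d_i\alpha_{i,i+1}+d_{i+1}\alpha_{i+1,i}=0,
\end{equation}
and put
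\begin{equation*}
 Y=\sum_jd_jU_j,\qquad W=\sum_jU_j,\qquad L=A-\mu+2\mu W.
\end{equation*}
By \eqref{flux}, $Y$ is of class $C^1$. On each $I_j$ we have $AY=\mu(1-W)Y$
and $(WY)'=2WY'$. It follows that $Y$ is of class $C^3$ and that, on the whole
interval,
\begin{equation}\label{Yeq}
 AY=\mu(1-W)Y=\sum_jd_jf(U_j),\qquad LY'=b'Y'.
\end{equation}
In this section $b'=0$.

\begin{lemma}\label{nondeg}
The Dirichlet problem for $L$ has a bounded inverse $L^{-1}:C(X)\to C^2(X)$.
\end{lemma}

\begin{proof}
We recall Sturm's comparison theorem. Let $y_1,y_2\in C^1[x_1,x_2]$ solve
$(A+P_1)y_1=(A+P_2)y_2=0$ in $(x_1,x_2)$, with $P_1\ge P_2$. Assume that $y_1$
has no zero in $(x_1,x_2)$ and that $\omega y_1=0$ at both ends. Then $y_2$ has
a zero in $(x_1,x_2)$, unless $P_1=P_2$ and $y_2$ is a multiple of $y_1$.
Indeed, if $y_1,y_2>0$, the function $\omega(y_1'y_2-y_1y_2')$ is nonnegative
at $x_1$, is nonpositive at $x_2$, and has derivative
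$\omega(P_1-P_2)y_1y_2\ge0$. So it vanishes identically.

By the Fredholm alternative, it suffices to exclude a nontrivial solution of
$LZ=0$, $Z(\pm\pi)=0$. Such a $Z$ is not a multiple of $Y'$, because
$Y'(-\pi)\ne0$. By Rolle's theorem $Y'$ has a zero in each $I_j$. Comparison
with $Y'$ therefore gives $Z$ at least $k-1$ interior zeros, and so at least
$k$ nodal intervals. Since $2\mu W\ge\mu W$, with equality only at finitely
many points, comparison with $Z$ gives $Y$ a zero inside each of these
intervals. But $Y$ has only $k-1$ interior zeros.
\end{proof}

\subsection{The barriers}
Choose a smooth function $\phi\ge1$ on $X$ such that $(A-\mu)\phi>1$ at the
finitely many zeros of $W$. For this it is enough to make $\phi''$ very
negative at those points. By compactness, $(A-\mu)\phi\ge1$ on $\{W\le2\nu\}$
for some $\nu>0$. Hence $(A-\mu)\phi+\Lambda(W-\nu)^+\ge1$ on $X$ for some
$\Lambda>0$.

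Let $t_j(r)=\dist(r,I_j)$. For constants $M,N\ge1$, to be fixed in
Lemma~\ref{faces}, set
\begin{equation}\label{barriers}
 \uu_j=(U_j-N\eps\phi)^+,\qquad \ou_j=U_j+\psi_j,\qquad
 \psi_j=M\eps e^{-t_j/\eps}+e^{-\delta/\eps}\phi,
\end{equation}
and
\begin{equation*}
 \K=\{\bv u\in C(X)^k:\ \uu_j\le u_j\le\ou_j\ \text{for all }j\}.
\end{equation*}
For small $\eps$ we have $\sum_j\uu_j=(W-N\eps\phi)^+\ge(W-\nu)^+$, so that
\begin{equation}\label{phi}
 (A-\mu)\phi+\Lambda\sum_j\uu_j\ge1\quad\text{on }X.
\end{equation}
Every $\bv u\in\K$ satisfies
\begin{equation}\label{box}
 u_j\ge0,\qquad|u_j-U_j|\le C\eps,\qquad
 u_j\le Ce^{-\delta/\eps}\ \text{ where }t_j\ge\delta.
\end{equation}

\subsection{The system with feedback}
Write \eqref{sys} as $\F_j(\bv u)=0$, where
$\F_j(\bv u)=Au_j-f(u_j)+\beta u_j\sum_{l\ne j}\alpha_{jl}u_l$. We have
\begin{equation*}
 f(U_j)-f(u_j)=(2\mu W-\mu)(u_j-U_j)+\mu(u_j-U_j)^2-2\mu(W-U_j)u_j,
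\end{equation*}
because $(W-U_j)U_j=0$. Together with \eqref{Yeq}, this gives
\begin{equation}\label{sum}
 \sum_jd_j\F_j(\bv u)=L\Bigl(\sum_jd_ju_j-Y\Bigr)+E(\bv u)
\end{equation}
for $\bv u\in C^2(X)^k$, where
\begin{equation*}
 E(\bv u)=\mu\sum_jd_j\bigl[(u_j-U_j)^2-2(W-U_j)u_j\bigr]
 +\beta\sum_{j<l}(d_j\alpha_{jl}+d_l\alpha_{lj})u_ju_l.
\end{equation*}
No derivative of $\bv u$ occurs in $E$. For continuous $\bv u$ we may thus
define
\begin{equation}\label{D}
 \rho(\bv u)=L^{-1}E(\bv u),\qquad D(\bv u)=\sum_jd_ju_j-Y+\rho(\bv u).
\end{equation}
For $\bv u\in C^2(X)^k$, identity \eqref{sum} becomes
$LD(\bv u)=\sum_jd_j\F_j(\bv u)$.

\begin{lemma}\label{small}
There is $C=C(M,N)$ such that $\|\rho(\bv u)\|_\infty\le C\eps^2$ for all
$\bv u\in\K$ and all small $\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nondeg} it suffices to bound $E(\bv u)$. The squares are
$O(\eps^2)$ by \eqref{box}. Since $0\le W-U_j\le Ct_j$, we have
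$0\le(W-U_j)u_j\le Ct_j\psi_j\le C\eps^2$. At a point where $t_j,t_l<\delta$,
the species $j$ and $l$ are neighbors, and the coefficient of $u_ju_l$ vanishes
by \eqref{weights}. At any other point, $\beta u_ju_l\le C\beta e^{-\delta/\eps}$
by \eqref{box}.
\end{proof}

Let $\theta_j=\lambda(3\delta-t_j)^+$, where $\lambda>0$ is fixed so small that
$\theta_j|d_jd_l|\le\alpha_{jl}/2$ for all $l\ne j$. The system with feedback
is
\begin{equation}\label{feedback}
 \F_j(\bv u)+\beta\theta_jd_ju_jD(\bv u)=0,\qquad1\le j\le k.
\end{equation}
We write it as $Au_j=G_j(\bv u)$, where
\begin{equation*}
 G_j(\bv u)=f(u_j)-\beta u_jQ_j,\qquad
 Q_j=\sum_{l\ne j}\alpha_{jl}u_l+\theta_jd_jD(\bv u).
\end{equation*}
The next lemma shows that \eqref{barriers} are barriers for this system.

\begin{lemma}\label{faces}
One can fix $M>\max_i\{p_i,q_i\}$ and $N$ so that the following holds for small
$\eps$, for every $\bv u\in\K$ and at every interior point $r$.
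\begin{enumerate}
\item[(a)] If $u_j(r)=\ou_j(r)$ and $r\notin\partial I_j$, then
$A\ou_j\ge G_j(\bv u)$ at $r$.
\item[(b)] If $u_j(r)=\uu_j(r)>0$, then $A\uu_j\le G_j(\bv u)$ at $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\kappa$ and $C$ do not depend on $M$ or $N$. By \eqref{D},
\begin{equation}\label{Q}
 Q_j=\theta_jd_j^2(u_j-U_j)+\theta_jd_j(d_jU_j-Y)
 +\sum_{l\ne j}(\alpha_{jl}+\theta_jd_jd_l)u_l+\theta_jd_j\rho(\bv u).
\end{equation}
The coefficients in the third term are at least $\alpha_{jl}/2$. By
Lemma~\ref{small}, the fourth term has modulus at most $\eps$ when $\eps$ is
small. The second term vanishes on $I_j$. On a neighboring interval $I_l$ we
have $-d_jY=|d_jd_l|U_l$, and $U_l$ has nonzero slope at the interface. Hence
\begin{equation}\label{linear}
 d_j(d_jU_j-Y)\ge\kappa t_j\quad\text{where }t_j\le3\delta.
\end{equation}

(a) We claim that, at $r$,
\begin{equation}\label{claim}
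 Q_j\ge0,\qquad(A-\mu+\beta Q_j)\psi_j\ge0.
\end{equation}
This suffices, because then
\begin{equation*}
 A\ou_j-G_j(\bv u)=f(U_j)-f(U_j+\psi_j)+A\psi_j+\beta Q_j\ou_j
 \ge(A-\mu+\beta Q_j)\psi_j.
\end{equation*}
For small $\eps$ and away from $\partial I_j$,
\begin{equation}\label{exp}
 (A-\mu)e^{-t_j/\eps}\ge-2\eps^{-2}e^{-t_j/\eps},\qquad
 (A-\mu)\phi\ge-2\eps^{-2}\phi.
\end{equation}

Suppose first that $t_j\le2\delta$, so that $\theta_j\ge\lambda\delta$. Since
$u_j-U_j=\psi_j$ and $Me^{-z}+z\ge\log M$ for all $z$, formulas \eqref{Q} and
\eqref{linear} give
\begin{equation*}
 Q_j\ge\kappa\bigl(M\eps e^{-t_j/\eps}+t_j\bigr)-\eps\ge(\kappa\log M-1)\eps.
\end{equation*}
Fix $M>\max_i\{p_i,q_i\}$ with $\kappa\log M\ge3$. Then
$\beta Q_j\ge2\eps^{-2}$, and \eqref{claim} follows from \eqref{exp}.

Suppose next that $t_j\ge2\delta$. The first term in \eqref{Q} is nonnegative.
So is the sum of the second and the fourth, since either $\theta_j=0$ or
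\eqref{linear} applies. As $\uu_j(r)=0$, the third term gives
$\beta Q_j\ge\Lambda\sum_l\uu_l\ge0$ for large $\beta$. By \eqref{phi},
\eqref{exp} and $\phi\ge1$,
\begin{equation*}
 (A-\mu+\beta Q_j)\psi_j\ge e^{-\delta/\eps}-2M\eps^{-1}e^{-2\delta/\eps}>0.
\end{equation*}
This proves \eqref{claim}.

(b) Here $r\in I_j$, so $u_j-U_j=-N\eps\phi$ and $u_l\le\psi_l\le2M\eps$ for
$l\ne j$. Thus \eqref{Q} gives $Q_j\le(-\kappa N+CM+1)\eps$. Fix $N$ so that
$Q_j\le-\eps$. By \eqref{phi},
\begin{equation*}
 A\uu_j-f(\uu_j)=f(U_j)-f(\uu_j)-N\eps A\phi\le-N\eps(A-\mu)\phi
 \le N\Lambda\eps\,\uu_j.
\end{equation*}
Therefore $A\uu_j-G_j(\bv u)\le(N\Lambda\eps-\eps^{-2})\uu_j<0$.
\end{proof}

\subsection{The positive solution}

\begin{proposition}\label{exist}
For all large $\beta$, problem \eqref{sys} has a solution $\bv u\in\K$. Its
components are positive in the interior, and
\begin{equation}\label{sharp}
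 \Bigl\|\sum_jd_ju_j-Y\Bigr\|_\infty\le C\eps^2.
\end{equation}
\end{proposition}

\begin{proof}
(a) We first solve \eqref{feedback}. Let $\Pi:C(X)^k\to\K$ be the truncation
$(\Pi\bv v)_j=\max\{\uu_j,\min\{v_j,\ou_j\}\}$. With Dirichlet conditions, the
map $\bv v\mapsto(A+1)^{-1}(\bv G(\Pi\bv v)+\Pi\bv v)$ is continuous on
$C(X)^k$, and its range is bounded in $C^2(X)^k$. By Schauder's theorem it has
a fixed point $\bv v$. Setting $\bv u=\Pi\bv v$, we have
\begin{equation}\label{fixed}
 Av_j=G_j(\bv u)+u_j-v_j,\qquad v_j(\pm\pi)=0.
\end{equation}

Suppose that $v_j-\ou_j$ has a positive maximum at $r$. Then $r$ is interior
and $u_j(r)=\ou_j(r)$. At an interface point of $\partial I_j$ the derivative
of $\ou_j$ jumps downward, by $M-p_j$ or $M-q_{j-1}$. So $r$ is not such a
point. By \eqref{fixed} and Lemma~\ref{faces}(a), $A(v_j-\ou_j)(r)<0$, which is
impossible at a maximum.

Suppose that $\uu_j-v_j$ has a positive maximum at $r$. Again $r$ is interior,
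and $u_j(r)=\uu_j(r)$. If $\uu_j(r)>0$, Lemma~\ref{faces}(b) gives the
contradiction $A(\uu_j-v_j)(r)<0$. If $\uu_j(r)=0$, then $v_j$ has a negative
minimum at $r$ and $G_j(\bv u)(r)=0$. In that case \eqref{fixed} gives the
contradiction $Av_j(r)>0$. Hence $\bv v=\bv u\in\K$, and $\bv u$ solves
\eqref{feedback}.

(b) We now show that the feedback vanishes. The function $D=D(\bv u)$ is of
class $C^2$ and is zero on the boundary. Multiply \eqref{feedback} by $d_j$,
add over $j$, and use $LD=\sum_jd_j\F_j(\bv u)$. The result is
\begin{equation*}
 (A-\mu+P)D=0,\qquad P=2\mu W+\beta\sum_j\theta_jd_j^2u_j.
\end{equation*}
Since $\theta_j=3\lambda\delta$ where $\uu_j>0$, we have
$P\ge\Lambda\sum_j\uu_j$ for large $\beta$. Then \eqref{phi} gives
$(A-\mu+P)\phi\ge1$. If $D\not\equiv0$, there is $\tau\in\R$ for which
$\phi-\tau D$ is nonnegative and has an interior zero. At that zero,
$1\le(A-\mu+P)(\phi-\tau D)\le0$. Hence $D=0$.

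It follows that $\bv u$ solves \eqref{sys}, and \eqref{sharp} is a consequence
of \eqref{D} and Lemma~\ref{small}. Each $u_j\ge\uu_j$ is a nontrivial
nonnegative solution of a linear equation, so it is positive in the interior by
the strong maximum principle.
\end{proof}

\subsection{The solution near an interface point}\label{secinner}
Fix $i$ and work on the interval $|h|\le\delta$, where $h=r-s_i$. There the
species other than $i$ and $i+1$ are $O(e^{-\delta/\eps})$, by \eqref{box}. Put
\begin{equation*}
 v_1=\alpha_{i+1,i}\,u_i,\qquad v_2=\alpha_{i,i+1}\,u_{i+1},\qquad K=K_i.
\end{equation*}
We have $d_iu_i+d_{i+1}u_{i+1}=d_i(v_1-v_2)/\alpha_{i+1,i}$ and
$Y=-d_ip_ih+O(h^2)$. Thus \eqref{sharp} and the equations give
\begin{equation}\label{local}
 v_2-v_1=Kh+O(\eps^2+h^2),\qquad Av_j=-\beta v_1v_2+O(1)\quad(j=1,2).
\end{equation}
In the unknowns $w_1=\alpha_{i+1,i}a_1$ and $w_2=\alpha_{i,i+1}a_2$, the model
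problem \eqref{model} reads
\begin{equation}\label{model2}
 w_1''=w_2''=w_1w_2,\qquad w_2-w_1=Kz,\qquad w_1(+\infty)=w_2(-\infty)=0.
\end{equation}

\begin{lemma}\label{limit}
Problem \eqref{model2} has exactly one nonnegative solution. It is positive and
satisfies $-K\le w_1'\le0\le w_2'\le K$. Moreover,
$\hat v_j(z)=\eps^{-1}v_j(s_i+\eps z)$ converges to $w_j$ in
$C^2_{\rm loc}(\R)$.
\end{lemma}

\begin{proof}
By \eqref{box}, the functions $\hat v_j$ are locally bounded. By \eqref{local},
$\hat v_j''+\eps b\hat v_j'=\hat v_1\hat v_2+O(\eps)$ and
$\hat v_2-\hat v_1\to Kz$. So every sequence $\eps\to0$ has a subsequence along
which $(\hat v_1,\hat v_2)$ converges in $C^2_{\rm loc}$. The upper barriers
show that the limit satisfies $w_1\le Ce^{-z}$ for $z\ge0$ and $w_2\le Ce^{z}$
for $z\le0$. It is therefore a nonnegative solution of \eqref{model2}.

If $(\tilde w_1,\tilde w_2)$ is another one, then
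$\xi=w_1-\tilde w_1=w_2-\tilde w_2$ tends to zero at both ends and solves
$\xi''=(w_1+\tilde w_2)\xi$. Thus $\xi^2$ is convex, and $\xi=0$. This proves
uniqueness, and with it the convergence of the whole family. Each $w_j$ solves
a linear equation and is nontrivial because $w_2-w_1=Kz$, so it is positive.
Convexity and the limits at infinity give $w_1'\le0\le w_2'$, and
$w_2'-w_1'=K$.
\end{proof}

\begin{lemma}\label{error}
Let $w_j^\eps=\eps w_j(h/\eps)$. Then $|v_j-w_j^\eps|\le C(\eps^2+h^2)$ for
$|h|\le\delta$ and $j=1,2$.
\end{lemma}

\begin{proof}
Put $\xi=v_1-w_1^\eps$. By \eqref{local}, $v_2-w_2^\eps=\xi+O(\eps^2+h^2)$, so
it is enough to estimate $\xi$. Since $w_1'$ is bounded,
$Aw_1^\eps=-\beta w_1^\eps w_2^\eps+O(1)$. Subtract this from \eqref{local} and
use $v_1v_2-w_1^\eps w_2^\eps=v_1(v_2-w_2^\eps)+w_2^\eps\xi$. We obtain
\begin{equation*}
 |(A+P)\xi|\le C+CP(\eps^2+h^2),\qquad P=\beta(v_1+w_2^\eps).
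\end{equation*}
For a large fixed $z_0$, the lower barrier gives $v_1\ge\eps$ when
$-\delta\le h\le-z_0\eps$. When $h\ge-z_0\eps$, we have
$w_2^\eps\ge\eps w_2(-z_0)$. Hence $P\ge\kappa\eps^{-2}$ throughout.

Let $g=B\eps^2+h^2$ with $B\ge1$. Then $Ag=-2-2bh$ is bounded independently of
$B$, while $Pg\ge\kappa B$. For a large fixed $B$ it follows that
\begin{equation*}
 (A+P)g\ge\tfrac12Pg,\qquad|(A+P)\xi|\le CPg.
\end{equation*}
At $h=\pm\delta$, $\xi$ is bounded and $g\ge\delta^2$. Since $P>0$, the maximum
principle gives $|\xi|\le Cg$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take the solution of Proposition~\ref{exist}. The upper bound in \eqref{rate}
and the second estimate in \eqref{inner} are contained in \eqref{box}.
Lemma~\ref{error} is the first estimate in \eqref{inner}, and Lemma~\ref{limit}
gives \eqref{conv}. Finally,
$\|\bv u-\bv U\|_\infty\ge u_1(s_1)=\eps a_1^{(1)}(0)+O(\eps^2)$ with
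$a_1^{(1)}(0)>0$, which is the lower bound in \eqref{rate}. \qed

\section{The interval problem with repeated labels}\label{sec3}

Let $\bv U$ be as in Definition~\ref{def2}, and let
$\Omega_j=\bigcup_{\sigma(l)=j}\bar I_l$. The weights are now attached to the
intervals:
\begin{equation}\label{weights2}
 d_1=1,\qquad
 d_l\,\alpha_{\sigma(l),\sigma(l+1)}+d_{l+1}\,\alpha_{\sigma(l+1),\sigma(l)}=0.
\end{equation}
Put $Y=\sum_ld_lV_l$ and $W=\sum_lV_l$. Then $AY=\mu(1-W)Y$ and $LY'=b'Y'$ as
before, and Lemma~\ref{nondeg} holds with $m$ in place of $k$ in its proof. Two
definitions must be changed.

\subsection{The distance}
Choose a smooth function $\chi$ with $0\le\chi'\le1$, such that $\chi(t)=t$ for
$t\le3\delta$ and $\chi$ is constant for $t\ge7\delta/2$. Set
$t_j=\chi(\dist(\cdot,\Omega_j))$. The gaps in $\Omega_j$ have length at least
$8\delta$. Hence $t_j$ is smooth away from $\partial\Omega_j$, with
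$|t_j'|\le1$ and $t_j''$ bounded, and \eqref{exp} remains true there.

\subsection{The weights}
For each species $j$, choose a smooth function $\sd_j$ that equals $d_l$ within
distance $3\delta$ of $I_l$ whenever $\sigma(l)=j$, and that is constant near
each end of $X$. Then $Y=\sum_j\sd_jU_j$ and $AY=\sum_j\sd_jf(U_j)$. We use
$\sd_j$ in place of the constant $d_j$ of Section~\ref{sec2}. The right-hand
side of \eqref{sum} acquires the additional term
\begin{equation*}
 H(\bv u)=\sum_j\bigl(2\sd_j'u_j'-u_jA\sd_j\bigr),
\end{equation*}
so we now define $\rho(\bv u)=L^{-1}E(\bv u)+L^{-1}H(\bv u)$.

To give this a meaning for continuous $\bv u$, let $Z_-$ and $Z_+$ be
nontrivial solutions of $LZ=0$ that satisfy the left and the right boundary
condition respectively. The Green function $\Gamma(r,s)$ of $L$ is a constant
multiple of $\omega(s)Z_-(\min\{r,s\})Z_+(\max\{r,s\})$. On compact subsets of
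the open interval it is bounded and Lipschitz in $s$, uniformly in $r\in X$.
Integration by parts gives
\begin{equation*}
 L^{-1}H(\bv u)(r)=-\sum_j\int
 \Bigl[2\partial_s\bigl(\Gamma(r,s)\sd_j'(s)\bigr)+\Gamma(r,s)A\sd_j(s)\Bigr]
 u_j(s)\,\mathrm ds.
\end{equation*}
The $j$th bracket is bounded and vanishes where $t_j(s)<3\delta$. Thus
$L^{-1}H$ extends to a bounded linear map from $C(X)^k$ to $C(X)$, and it is
$O(e^{-\delta/\eps})$ on $\K$ by \eqref{box}.

\subsection{Proof of Theorem \ref{main2}}
At a point where $t_j,t_l<\delta$ with $j\ne l$, the functions $\sd_j,\sd_l$
equal the weights of two adjacent intervals. So
$\sd_j\alpha_{jl}+\sd_l\alpha_{lj}=0$ there, and Lemma~\ref{small} holds. Where
$t_j\le3\delta$, the function $\sd_j$ equals the weight of the nearest interval
labelled $j$. Hence $\sd_j^2\ge\kappa$ there and \eqref{linear} holds. The
proofs of Lemma~\ref{faces} and Proposition~\ref{exist} therefore apply as
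written, with $\Omega_j$ in place of $I_j$. Within distance $\delta$ of $s_l$,
\begin{equation*}
 \sum_j\sd_ju_j=d_lu_{\sigma(l)}+d_{l+1}u_{\sigma(l+1)}+O(e^{-\delta/\eps}).
\end{equation*}
Thus \eqref{local} holds for the species $\sigma(l)$ and $\sigma(l+1)$, and
Subsection~\ref{secinner} gives \eqref{rate}--\eqref{conv}.

By Proposition~\ref{profiles}, every labelling of $m$ intervals with
$k\le m<2\sqrt{\mu-c^2/4}$ has a profile. These labellings are finite in
number, and a profile determines its labelling. By \eqref{rate}, the
corresponding solutions are distinct for large $\beta$. \qed

\section{The problem on the ball}\label{sec4}

We regard functions on $[0,R]$ as radial functions on the closed ball. Then
$A=-\Delta$, the center is an interior point, and the only boundary point is
$r=R$. We keep the definitions of Section~\ref{sec3}, with the condition
$Z_-'(0)=0$ at the left end.

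\subsection{Nondegeneracy of the profile}
Let $Z$ be a nontrivial radial solution of $LZ=0$ with $Z(R)=0$. The second
identity in \eqref{Yeq} now reads
\begin{equation*}
 \Bigl(L+\frac{n-1}{r^2}\Bigr)Y'=0\quad\text{in }(0,R).
\end{equation*}
The function $Y'$ vanishes at $0$ and somewhere in each of $I_2,\dots,I_m$, but
not at the interfaces. We use Sturm's theorem in the form given in the proof of
Lemma~\ref{nondeg}, which allows the endpoint $0$ because $\omega(0)=0$.
Comparison with $Y'$ gives $Z$ at least $m-1$ zeros in $(0,R)$, and so at least
$m$ nodal intervals, including the central one. Comparison with $Z$ then gives
$Y$ at least $m$ zeros in $(0,R)$, which is false. Hence Lemma~\ref{nondeg}
holds for radial functions.

\subsection{Proof of Theorem \ref{main3}}
Since $W(0)>0$, we can choose $\phi$ constant near $0$. The functions $t_j$ and
$\sd_j$ are also constant near $0$. Thus $A\phi$ and $A\sd_j$ are bounded,
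\eqref{exp} holds, and the barriers are of class $C^2$ near the center. The
operators $L^{-1}$ and $(A+1)^{-1}$ map continuous radial functions boundedly
to $C^2$ radial functions. This follows from the formula
\begin{equation}\label{volterra}
 v'(r)=-r^{1-n}\int_0^rx^{n-1}Av(x)\,\mathrm dx.
\end{equation}
At the center, as at any interior point, $Av\ge0$ at a maximum of $v$. So
Lemmas~\ref{small} and~\ref{faces} and Proposition~\ref{exist} hold with the
same proofs. In Subsection~\ref{secinner} we used only that $b$ is smooth and
bounded near the interface, which is true here. The profiles are supplied by
Proposition~\ref{profiles}, and the solutions are counted as in
Section~\ref{sec3}. \qed

\appendix
\section{Existence of segregated profiles}

We use shooting, as in \cite[Appendix B]{LT}. Since uniqueness is not needed,
the intermediate value theorem suffices.

\begin{proposition}\label{profiles}
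Assume $\mu>(c^2+m^2)/4$ on the interval, or $R\sqrt\mu>j_{(n-2)/2,m}$ on the
ball. Then every labelling of $m$ intervals has a segregated profile.
\end{proposition}

\begin{proof}
Write $X=[r_0,r_1]$. Define $d_1,\dots,d_m$ by \eqref{weights2}, and put
$d_l=d_m$ for $l>m$. For $\tau>0$ we solve
\begin{equation*}
 AY=\gamma Y,\qquad
 \gamma=\mu\bigl(1-|Y|/|d_l|\bigr)^+\ \text{ on the $l$th nodal interval of }Y.
\end{equation*}
The initial data are $(Y,Y')(r_0)=(0,\tau)$ on the interval and
$(Y,Y')(r_0)=(\tau,0)$ on the ball. On the ball, \eqref{volterra} gives a
unique solution near $0$, which is positive there and continuous in $\tau$. In
the Pr\"ufer variables $Y=\varrho\sin\vartheta$, $Y'=\varrho\cos\vartheta$,
with $\vartheta(r_0)\in\{0,\pi/2\}$, the equation becomes
\begin{equation*}
 \vartheta'=\cos^2\vartheta+b\sin\vartheta\cos\vartheta+\gamma\sin^2\vartheta,
 \qquad
 \varrho'=\varrho\bigl[(1-\gamma)\sin\vartheta\cos\vartheta-b\cos^2\vartheta\bigr],
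\end{equation*}
where $\gamma=\mu(1-\varrho|\sin\vartheta|/|d_l|)^+$ for
$(l-1)\pi\le\vartheta\le l\pi$. This function is locally Lipschitz in
$(\varrho,\vartheta)$ and takes values in $[0,\mu]$. So the solution exists on
$X$, satisfies $|Y|\le C\tau$, and depends continuously on $\tau$. The angle
$\vartheta$ crosses multiples of $\pi$ only upward.

As $\tau\to0$, we have $\gamma\to\mu$ uniformly. Hence $Y/\tau$ converges in
$C^1$ to a nonzero multiple of
\begin{equation*}
 e^{-cr/2}\sin\bigl(\sqrt{\mu-c^2/4}\,(r+\pi)\bigr)\qquad\text{or}\qquad
 r^{-(n-2)/2}J_{(n-2)/2}(\sqrt\mu\,r).
\end{equation*}
By assumption this function has at least $m$ simple zeros in $(r_0,r_1)$. Thus
$\vartheta(r_1)>m\pi$ for small $\tau$. As $\tau\to\infty$, the product
$\gamma Y$ stays bounded, so $Y/\tau$ converges in $C^1$ to a solution of
$Ay=0$. On the interval this limit has positive derivative, and on the ball it
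equals $1$. Thus $\vartheta(r_1)<\pi$ for large $\tau$.

Choose $\tau$ with $\vartheta(r_1)=m\pi$. Then $Y(r_1)=0$, and $Y$ has exactly
$m$ nodal intervals $I_l$. On $I_l$ the function $V_l=Y/d_l$ is positive and
solves $AV_l=\mu V_l(1-V_l)^+$. If its maximum were at least $1$, uniqueness
for the initial value problem at the maximum point would make it constant.
Hence $V_l<1$ and $AV_l=f(V_l)$. Finally, by \eqref{weights2}, continuity of
$Y'$ at the zeros of $Y$ is the condition \eqref{flux2}.
\end{proof}

\end{document}
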